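\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\Reg}{\mathcal{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\norm}[2]{\left\lVert #1\right\rVert_{#2}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Partial regularity for the 2D MHD system]{Partial regularity and relaxation for the 2D incompressible MHD equations with only magnetic diffusion and large data}
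\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the 2D incompressible magnetohydrodynamic (MHD) equations with magnetic diffusion and no viscosity, for smooth data of arbitrary size. We prove that every global $H^1$ solution is classical, and $C^\infty$ in space, outside a closed set which has measure zero at each time. This holds on the plane and on the torus, with any constant background magnetic field or with none. The main tool is an $\varepsilon$-regularity criterion along a single particle trajectory. For every nonzero background field we also determine the large-time limit of these solutions, with no smallness or Diophantine assumption.
\end{abstract}
\maketitle

\section{Introduction and main results}

The subject of this paper is the inviscid, resistive MHD system
\begin{equation}\label{m}
\left\{\begin{aligned}
&\partial_t\uu+\uu\cdot\nabla\uu+\nabla p=\HH\cdot\nabla\BB,\\
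&\partial_t\BB-\Delta\BB+\uu\cdot\nabla\BB=\HH\cdot\nabla\uu,\\
&\dv\uu=\dv\BB=0,\qquad \HH=\n+\BB,\\
&(\uu,\BB)|_{t=0}=(\uu_0,\BB_0),
\end{aligned}\right.
\end{equation}
on $\Omega=\R^2$ or $\Omega=\T^2$. The fluid has velocity $\uu$ and pressure $p$. The magnetic field $\HH$ is the sum of a constant vector $\n\in\R^2$, possibly zero, and a perturbation $\BB$. The system describes plasmas in which resistivity dominates viscosity. We write $\omega=\curl\uu$ and $j=\curl\BB$.

The central question about \eqref{m} is whether smooth data give solutions which stay smooth. The known positive answers require small data. On $\T^2$, Zhou and Zhu \cite{ZZ} treated symmetric perturbations of a constant field (see also \cite{JXY}), and Wei and Zhang \cite{WZ} treated $\n=0$. Following the 3D work \cite{CZZ}, Zhai \cite{Zhai} proved asymptotic stability for small data under the Diophantine condition
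\begin{equation}\label{dio}
|\n\cdot\mathbf{k}|\ge c\,|\mathbf{k}|^{-\kappa}\quad\text{for all }\mathbf{k}\in\Z^2\setminus\{0\},\ \text{with some }c,\kappa>0 .
\end{equation}
This was refined in \cite{XJL,BFZ}. A stability result on the plane is due to Ji and Wu \cite{JW}.

For large data, global weak solutions exist in $H^1$ \cite{Ko,LZ,CW}, and the vorticity is bounded a priori in every $L^q$ with $2\le q<\infty$ \cite{JNWXY,YZ}. Global smoothness is known when the diffusion is $(-\Delta)^\beta$ with $\beta>1$ \cite{CWY,JZ}, or when a logarithmic viscosity is added \cite{YZ}. For \eqref{m} itself the vorticity is forced by a singular integral of $\omega$, and the $L^\infty$ estimate used for the Euler equations fails \cite{EM,WuZ}. To our knowledge, it has not been known whether a solution with large smooth data is $C^1$ in any open set after the local existence time.

We show that it is smooth in an open set of full measure at all times. By an \emph{$H^1$ solution} we mean a distributional solution of \eqref{m} such that, for every $T>0$,
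\begin{equation}\label{class}
(\uu,\BB)\in C([0,T];L^2)\cap L^\infty(0,T;H^1),\qquad \BB\in L^2(0,T;H^2),
\end{equation}
with $p=(-\Delta)^{-1}\partial_i\partial_k(u_iu_k-B_iB_k)$. For smooth data, $\uu$ is continuous and is bounded on finite time intervals (Lemma \ref{apriori}). A \emph{trajectory} is any solution of $\dot X(t)=\uu(t,X(t))$. By Peano's theorem, at least one passes through each point.

Functions on $\T^2$ are regarded as periodic functions on $\R^2$. Let $D_r(x)$ be the open disc of radius $r$ about $x$, let $\langle f\rangle_{x,r}$ be the mean of $f$ over it, and put
\[
m_r(f;x)=\langle|f|^4\rangle_{x,r}^{1/4},\qquad o_r(f;x)=m_r\big(f-\langle f\rangle_{x,r};x\big).
\]

\begin{theorem}\label{thm1}
Let $\Omega=\R^2$ or $\T^2$, let $\n\in\R^2$, and let $\uu_0,\BB_0\in\bigcap_N H^N(\Omega)$ be divergence free. Then \eqref{m} has an $H^1$ solution. For every $H^1$ solution there is a closed set $\Sigma\subset[0,\infty)\times\Omega$ with the following properties.
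\begin{enumerate}
\item[(i)] For every $t\ge0$, the set $\Sigma_t=\{x:(t,x)\in\Sigma\}$ is compact and has measure zero.
\item[(ii)] Outside $\Sigma$, the functions $\uu,\BB,p,\partial_t\uu,\partial_t\BB$ and all their spatial derivatives are continuous.
\item[(iii)] If $(t,x)\notin\Sigma$, exactly one trajectory on $[0,t]$ ends at $x$, and its graph avoids $\Sigma$.
\item[(iv)] Let $G_{t,r}$ be the set of $x\in\Omega$ such that $D_r(x)\cap\Sigma_t=\emptyset$ and $\norm{\nabla\uu(t)}{C^{1/2}(D_r(x))}\le r^{-1}$. For each $T>0$ there are $c,r_0>0$, depending only on $T$, $\n$ and $\norm{(\uu_0,\BB_0)}{H^4}$, such that
\begin{equation}\label{size}
|\Omega\setminus G_{t,r}|\le\exp\Big(-c\big(\log\log\tfrac1r\big)^2\Big),\qquad 0\le t\le T,\quad 0<r\le r_0 .
\end{equation}
\end{enumerate}
\end{theorem}

Whether a point is singular can be decided along one trajectory.

\begin{theorem}\label{thm2}
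In the setting of Theorem \ref{thm1}, let $T>0$. There are $\varepsilon,\rho_0>0$, depending only on $T$, $\n$ and $\norm{(\uu_0,\BB_0)}{H^4}$, such that for every trajectory $X$ and every $t_1\le T$ the following are equivalent:
\begin{enumerate}
\item[(a)] $(t_1,X(t_1))\notin\Sigma$;
\item[(b)] for some $0<\rho\le\rho_0$,
\begin{equation}\label{eps}
\int_0^{t_1}\sup_{r\ge\rho}m_r\big(\nabla\uu(t);X(t)\big)\,dt\le\varepsilon\log\frac1\rho\,;
\end{equation}
\item[(c)] $\displaystyle\int_0^{t_1}\sup_{0<r\le1}o_r\big(\omega(t);X(t)\big)\,dt<\infty$.
\end{enumerate}
\end{theorem}

The last theorem shows that the stabilizing effect of the background field persists for large data, whether or not singularities form.

\begin{theorem}\label{thm3}
In the setting of Theorem \ref{thm1}, let $\n\neq0$. Every $H^1$ solution is bounded in $H^1$ uniformly in time, and behaves as follows as $t\to\infty$.
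\begin{enumerate}
\item[(i)] If $\Omega=\R^2$, then $(\uu,\BB)(t)\to0$ in $L^q$ for all $2<q<\infty$.
\item[(ii)] If $\Omega=\T^2$ and $\uu_0,\BB_0$ have mean zero, then $(\uu,\BB)(t)\to(U\n,0)$ in $H^\gamma$ for all $0\le\gamma<1$, where $U\in H^1(\T^2)$ and $\n\cdot\nabla U=0$. If $\n\cdot\mathbf k\ne0$ for all $\mathbf k\in\Z^2\setminus\{0\}$, then $U=0$. If \eqref{dio} holds, then
\[
\norm{\uu(t)}{H^\gamma}+\norm{\BB(t)}{H^\gamma}\le C(1+t)^{-\frac{1-\gamma}{2\kappa+2}} .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
We do not prove that $\Sigma$ is empty. On $\T^2$ that statement is the global regularity problem, which remains open, as does uniqueness after a first singularity. Estimate \eqref{size} gives decay faster than every power of $1/\log\frac1r$, but it does not give a dimension below two.
\end{remark}

\begin{remark}
Theorem \ref{thm1} is an analogue for \eqref{m} of the partial regularity theory of the Navier--Stokes equations \cite{Sch,CKN}. Here the velocity is not smoothed, so regularity has to be carried from $t=0$ along trajectories. Condition (c) localizes the $L^1_t\mathrm{BMO}$ criterion of Lei and Zhou \cite{LZ} to a single particle.
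\end{remark}

\begin{remark}
Several ideas are borrowed. The form \eqref{vort} of the vorticity equation, and bounds like those of Lemma \ref{apriori} for smooth solutions, are in Yuan and Zhao \cite{YZ}. Integrating a maximal function of $\nabla\uu$ along the flow is due to Crippa and De Lellis \cite{CDL}. The one-sided estimate \eqref{sep} is the one behind the almost everywhere uniqueness of trajectories of Caravenna and Crippa \cite{CC}. The seminorm $N_\delta$ below is modelled on the pointwise classes of Calder\'on and Zygmund \cite{CZ}, and is estimated by Campanato's method. The cross term in Section \ref{relax} comes from \cite{CZZ,Zhai}. The new step is Lemma \ref{key}, which passes from one good trajectory to an open set of them.
\end{remark}

\section{The proofs of the theorems}

We write $\vv^\perp=(-v_2,v_1)$, $\nabla^\perp=(-\partial_2,\partial_1)$ and $S=\nabla\nabla^\perp\Delta^{-1}$. Thus $\nabla\uu=S\omega$, and $\norm{S}{L^q\to L^q}\le Cq$ for $2\le q<\infty$. We start with three lemmas which do not involve the system.

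\begin{lemma}[DiPerna--Lions \cite{DL}]\label{dl}
Let $\uu\in L^\infty(0,T;H^1(\Omega))$ be divergence free. There are measure-preserving, essentially invertible maps $\Phi_t$ such that, for a.e.\ $a$, the curve $t\mapsto\Phi_t(a)$ is an integral curve of $\uu$ starting at $a$. If $f\in L^\infty(0,T;L^2)$ solves $\partial_tf+\uu\cdot\nabla f=F\in L^1(0,T;L^2)$, then $f\in C([0,T];L^2)$ and, for every $t$,
\[
f(t,\Phi_t(a))=f(0,a)+\int_0^tF(s,\Phi_s(a))\,ds\quad\text{for a.e. }a .
\]
\end{lemma}

On $\T^2$ the flow lifts to a measure-preserving flow on $\R^2$, for which we use the same notation. For $f$ uniformly locally in $L^4(\R^2)$ and $\delta>0$, define the finite quantity
\[
N_\delta(f;x)=\left\|\frac{f-\langle f\rangle_{x,\delta}}{|\cdot-x|+\delta}\right\|_{L^4(\R^2)} .
\]
It measures H\"older regularity of order $\frac12$ at the point $x$, at scales above $\delta$.

\begin{lemma}\label{weight}
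The following hold with absolute constants. The centre $x$ is omitted.
\begin{enumerate}
\item[(a)] $N_\delta(f)\le C\norm{(f-c)/(|\cdot-x|+\delta)}{L^4}$ for every constant $c$. Moreover,
\[
N_\delta(\phi)\le C\norm{\phi}{C^{3/4}},\qquad N_\delta(\phi f)\le C\norm{\phi}{C^{3/4}}\big(N_\delta(f)+m_\delta(f)\big).
\]
\item[(b)] $o_\delta(f)\le C\delta^{1/2}N_\delta(f)$, and $m_r(f)\le m_\rho(f)+C\rho^{1/2}N_\delta(f)$ for $\delta\le r\le\rho$.
\item[(c)] Let $\dv\vv=0$, with $\nabla\vv$ uniformly locally in $L^4$. There is an absolute $\theta=2^{-l}$, $l\in\mathbb N$, such that for all $R,\delta>0$
\begin{align}
o_{\theta R}(\nabla\vv)&\le\tfrac12\theta^{1/2}o_R(\nabla\vv)+Co_R(\curl\vv),\label{excess}\\
N_\delta(\nabla\vv)&\le CN_\delta(\curl\vv).\label{wcz}
\end{align}
\end{enumerate}
\end{lemma}

\begin{proof}
Take $x=0$.

(a) We have $|\langle f\rangle_\delta-c|\le C\delta^{1/2}\norm{(f-c)/(|y|+\delta)}{L^4}$ and $\norm{(|y|+\delta)^{-1}}{L^4}=C\delta^{-1/2}$. This gives the first claim. The other two follow from it, because $\min(|y|^{3/4},1)/|y|\in L^4(\R^2)$ and
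\[
\phi f-\phi(0)\langle f\rangle_\delta=\phi\,(f-\langle f\rangle_\delta)+(\phi-\phi(0))\langle f\rangle_\delta .
\]

(b) For $r\ge\delta$ the definition gives $m_r(f-\langle f\rangle_\delta)\le Cr^{1/2}N_\delta(f)$. Use this at the radii $\delta$, $r$ and $\rho$, together with $|\langle f\rangle_\delta|\le m_\rho(f)+m_\rho(f-\langle f\rangle_\delta)$.

(c) Let $f=\curl\vv$ and $\mathbf w=\nabla^\perp\Delta^{-1}\big((f-\langle f\rangle_R)\mathbf 1_{D_R}\big)$. Since $S$ is bounded on $L^4$, we have $m_R(\nabla\mathbf w)\le Co_R(f)$. In $D_R$ the field $\vv-\mathbf w$ has zero divergence and constant curl, so it is harmonic. Hence $o_{\theta R}(\nabla(\vv-\mathbf w))\le C\theta\,o_R(\nabla(\vv-\mathbf w))$ for $\theta\le\frac12$, and
\[
o_{\theta R}(\nabla\vv)\le C\theta\,o_R(\nabla\vv)+C\theta^{-1/2}o_R(f).
\]
Fixing a small $\theta=2^{-l}$ gives \eqref{excess}.

Put $r_k=2^k\delta$. For any $f$, comparing the means over consecutive discs gives
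\begin{equation}\label{tele}
m_{r_k}(f-\langle f\rangle_\delta)\le C\sum_{i=0}^ko_{r_i}(f),
\end{equation}
while $o_{r_k}(f)\le2m_{r_k}(f-\langle f\rangle_\delta)$. The weight $(|y|+\delta)^{-4}$ is comparable to $\sum_{k\ge0}r_k^{-4}\mathbf 1_{D_{r_k}}(y)$. Young's inequality for sequences, with the kernel $2^{-k/2}$, therefore yields
\[
N_\delta(f)\simeq\big\|r_k^{-1/2}m_{r_k}(f-\langle f\rangle_\delta)\big\|_{\ell^4(k\ge0)}\simeq\big\|r_k^{-1/2}o_{r_k}(f)\big\|_{\ell^4(k\ge0)} .
\]
By \eqref{excess},
\[
r_k^{-1/2}o_{r_k}(\nabla\vv)\le\tfrac12r_{k+l}^{-1/2}o_{r_{k+l}}(\nabla\vv)+Cr_{k+l}^{-1/2}o_{r_{k+l}}(\curl\vv).
\]
Take $\ell^4$ norms, which are finite, and absorb the first term on the right. This proves \eqref{wcz}.
\end{proof}

\begin{lemma}\label{comm}
Let $\sigma>0$ be a non-integer. If $\chi$ and $f$ are supported in a unit disc of $\R^2$, then
\[
\norm{\chi Sf-S(\chi f)}{C^{\sigma+1}}\le C_\sigma\norm{\chi}{C^{\sigma+1}}\norm{f}{C^\sigma}.
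\]
\end{lemma}

\begin{proof}
The low-frequency part of $S$ maps $L^2$ to $C^{\sigma+1}$. So we may replace $S$ by a multiplier $P$ whose symbol is smooth, and homogeneous of degree zero for $|\xi|\ge1$. Such a $P$ is bounded on $C^\sigma$ and $C^{\sigma+1}$. Bony's decomposition gives
\[
\chi Pf-P(\chi f)=[T_\chi,P]f+T_{Pf}\chi+R(Pf,\chi)-P\big(T_f\chi+R(f,\chi)\big).
\]
We conclude by the standard bounds \cite[Chapter 2]{BCD}
\begin{gather*}
\norm{[T_\chi,P]f}{C^{\sigma+1}}\le C\norm{\nabla\chi}{L^\infty}\norm f{C^\sigma},\\
\norm{T_f\chi}{C^{\sigma+1}}+\norm{R(f,\chi)}{C^{\sigma+1}}\le C\norm f{L^\infty}\norm\chi{C^{\sigma+1}}.\qedhere
\end{gather*}
\end{proof}

From now on $(\uu,\BB)$ is an $H^1$ solution with data as in Theorem \ref{thm1}, and $T>0$ is fixed. We abbreviate $L^a(0,T;L^q)$ to $L^aL^q$.

\subsection{$L^q$ estimates}
We have $\HH\cdot\nabla j=\HH^\perp\cdot\nabla^\perp j=\HH^\perp\cdot\Delta\BB$. Substituting for $\Delta\BB$ from \eqref{m} turns the equation $\partial_t\omega+\uu\cdot\nabla\omega=\HH\cdot\nabla j$ into
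\begin{equation}\label{vort}
\partial_t\omega+\uu\cdot\nabla\omega=A:\nabla\uu+g,
\end{equation}
where the matrix $A$ and the function $g$ are defined by
\[
A:\nabla\uu=-\HH^\perp\cdot(\HH\cdot\nabla\uu),\qquad g=\HH^\perp\cdot(\partial_t\BB+\uu\cdot\nabla\BB).
\]
Uniqueness of $H^1$ solutions is not known, so we prove the next lemma without approximation.

\begin{lemma}\label{apriori}
The functions $\uu,\BB,\nabla\BB,\partial_t\BB,A,g$ belong to $L^\infty(0,T;C^{3/4})$, and $\partial_t\uu,\partial_t\BB\in L^\infty L^2$. Moreover, with $C$ independent of $q$,
\begin{equation}\label{lq}
\sup_{t\le T}\norm{\nabla\uu(t)}{L^q}\le e^{Cq},\qquad 2\le q<\infty .
\end{equation}
The bounds depend only on $T$, $\n$, $\norm{(\uu_0,\BB_0)}{H^4}$ and the norms in \eqref{class}.
\end{lemma}

\begin{proof}
Put $E=\HH^\perp\cdot\uu$ and $\G F(t)=\int_0^t\nabla^\perp e^{(t-s)\Delta}F(s)\,ds$. The second equation of \eqref{m} reads $\partial_t\BB-\Delta\BB=\nabla^\perp E$, so
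\begin{equation}\label{duh}
\BB=e^{t\Delta}\BB_0+\G E .
\end{equation}
For $t\le T$ and $1\le m\le q\le\infty$, the heat kernel satisfies
\begin{equation}\label{heat}
\norm{\nabla e^{t\Delta}f}{L^q}\le Ct^{-\frac12-\frac1m+\frac1q}\norm f{L^m},\qquad
\norm{\nabla e^{t\Delta}f}{C^{3/4}}\le Ct^{-\frac{15}{16}}\norm f{L^{16}} .
\end{equation}
In the rest of this proof $q$ is an arbitrary exponent in $[2,\infty)$. We write $F\in L^aL^{2-}$ if $F\in L^a(L^m+L^2)$ for every $1<m<2$. By \eqref{heat}, $\G$ maps $L^aL^{2-}$ into $L^aL^q$.

Since $E\in L^\infty L^4$, formula \eqref{duh} shows that $\BB$, and hence $A$, is bounded. Then $\nabla E\in L^\infty L^{2-}$, so $\nabla\BB\in L^\infty L^q$. The equations and the $L^m$ boundedness of the Leray projection now give $\partial_t\BB\in L^2L^2$ and $\partial_t\uu\in L^\infty L^{2-}$. Thus $\partial_tE\in L^2L^{2-}$, and we may differentiate \eqref{duh} in time:
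\begin{equation}\label{duht}
\partial_t\BB=e^{t\Delta}\big(\Delta\BB_0+\nabla^\perp E(0)\big)+\G\,\partial_tE,\qquad
\partial_tE=\HH^\perp\cdot\partial_t\uu+\partial_t\BB^\perp\cdot\uu .
\end{equation}
It follows that $\partial_t\BB$ and $g$ belong to $L^2L^q$.

By Lemma \ref{dl}, equation \eqref{vort} says that $\omega=\omega^{(0)}+\mathcal V\omega$ in $L^\infty L^2$, where
\[
\omega^{(0)}(t)\circ\Phi_t=\omega_0+\int_0^tg(s)\circ\Phi_s\,ds,\qquad
(\mathcal Vf)(t)\circ\Phi_t=\int_0^t(A:Sf)(s)\circ\Phi_s\,ds .
\]
We have $\norm{\mathcal Vf(t)}{L^q}\le Cq\int_0^t\norm{f(s)}{L^q}ds$. Iterating in $L^2$ gives $\omega=\sum_{k\ge0}\mathcal V^k\omega^{(0)}$. Estimating this series in $L^q$ gives
\begin{equation}\label{series}
\norm{\omega(t)}{L^q}\le e^{CqT}\big(\norm{\omega_0}{L^q}+\norm g{L^1L^q}\big).
\end{equation}

Consequently $\uu\in L^\infty C^{3/4}$ and $\nabla E,\partial_t\uu\in L^\infty L^q$. By \eqref{duh} and \eqref{heat}, $\nabla\BB\in L^\infty C^{3/4}$. By \eqref{duht},
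\[
\norm{\partial_t\BB(t)}{L^q}\le C_q+C\int_0^t(t-s)^{-1/2}\norm{\partial_t\BB(s)}{L^q}\,ds .
\]
The singular Gronwall inequality gives $\partial_t\BB,\partial_tE\in L^\infty L^q$, and then \eqref{heat} gives $\partial_t\BB\in L^\infty C^{3/4}$. Hence $g\in L^\infty(L^2\cap C^{3/4})$. The last factor in \eqref{series} is therefore bounded independently of $q$, and \eqref{lq} follows.
\end{proof}

\subsection{Energy estimates}
Write $\langle\cdot,\cdot\rangle$ for the inner product of $L^2(\Omega)$, and put $\mathcal E=\norm\uu{L^2}^2+\norm\BB{L^2}^2$. Lemma \ref{apriori} justifies the energy identity
\begin{equation}\label{energy}
\frac d{dt}\mathcal E+2\norm{\nabla\BB}{L^2}^2=0 .
\end{equation}
Lemma \ref{dl} gives $\frac12\frac d{dt}\norm\omega{L^2}^2=\langle\HH\cdot\nabla j,\omega\rangle$. The current $j\in L^2H^1$ solves
\[
\partial_tj+\uu\cdot\nabla j-\Delta j=\HH\cdot\nabla\omega+Q(\nabla\uu,\nabla\BB)\quad\text{in }L^2H^{-1},
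\]
where $Q$ is bilinear with constant coefficients. Test this equation with $j$ and add the two identities. The terms containing $\HH$ cancel, and
\[
\frac12\frac d{dt}\norm{(\omega,j)}{L^2}^2+\norm{\nabla j}{L^2}^2\le C\norm\omega{L^2}\norm j{L^4}^2\le\frac12\norm{\nabla j}{L^2}^2+C\norm j{L^2}^2\norm\omega{L^2}^2 .
\]
By \eqref{energy} and Gronwall's inequality,
\begin{equation}\label{h1}
\sup_{t\ge0}\norm{(\uu,\BB)(t)}{H^1}^2+\int_0^\infty\norm{\nabla\BB}{H^1}^2\,dt\le Ce^{C\mathcal E(0)}\norm{(\uu_0,\BB_0)}{H^1}^2 .
\end{equation}

The same computation applies to the Fourier truncations of \eqref{m}, whose time derivatives are then bounded in $L^\infty H^{-1}$. Compactness gives the existence of an $H^1$ solution, as in \cite{CW,LZ}. By \eqref{h1}, the constants in Lemma \ref{apriori} depend only on $T$, $\n$ and $\norm{(\uu_0,\BB_0)}{H^4}$. The same is true of all constants in the next subsection.

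\subsection{A key lemma}
Define
\[
h_\rho(t,x)=\sup_{r\ge\rho}m_r(\nabla\uu(t);x),\qquad h(t,x)=\sup_{\rho>0}h_\rho(t,x).
\]
By Lemmas \ref{dl} and \ref{apriori}, $\nabla\uu\in C([0,T];L^4)$. So these functions are lower semicontinuous, and
\begin{equation}\label{trivial}
h_\rho(t,x)\le C\rho^{-1/2}\qquad(0<\rho\le1,\ t\le T).
\end{equation}
We define the \emph{regular set} by
\begin{equation}\label{reg}
\Reg=\Big\{(t,x):\ \int_0^th(s,X(s))\,ds<\infty\ \text{ for some trajectory with }X(t)=x\Big\},
\end{equation}
and let $\Sigma$ be its complement in $[0,\infty)\times\Omega$. These sets do not depend on $T$.

Morrey's inequality on the disc of radius $|y-x|+\delta$ about $x$ gives
\[
|\uu(t,y)-\uu(t,x)|\le C_1(|y-x|+\delta)\,h_\delta(t,x).
\]
Thus any two trajectories $X$ and $Z$ satisfy
\begin{equation}\label{sep}
\Big|\frac d{dt}\log\big(|Z(t)-X(t)|+\delta\big)\Big|\le C_1h_\delta(t,X(t)).
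\end{equation}
The right side involves only $X$. This allows us to propagate $N_\delta$ along $X$ with no pointwise information about other particles.

\begin{lemma}\label{ode}
There is $K\ge1$ with the following property. For every trajectory $X$ and every $0<\delta\le1$ there is an absolutely continuous function $Y\ge1$ on $[0,T]$ such that
\begin{gather}
N_\delta(\nabla\uu(t);X(t))\le Y(t),\qquad Y(0)\le K,\qquad Y'\le K\big(1+h_\delta(t,X(t))\big)Y,\label{Y}\\
h_\delta(t,X(t))\le h_\rho(t,X(t))+K\rho^{1/2}Y(t)\qquad\text{for all }\rho>0.\label{hY}
\end{gather}
\end{lemma}

\begin{proof}
All quantities at time $s$ are centred at $X(s)$. Let $F=A:\nabla\uu+g$. Lemmas \ref{weight}(a) and \ref{apriori} give
\begin{equation}\label{NF}
N_\delta(F(s))\le C\big(N_\delta(\nabla\uu(s))+h_\delta(s)+1\big),\qquad N_\delta(\omega_0)\le C .
\end{equation}
Put $c(t)=\langle\omega_0\rangle_{X(0),\delta}+\int_0^t\langle F(s)\rangle_{X(s),\delta}\,ds$. By Lemma \ref{dl},
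\begin{equation}\label{lag}
\omega(t,\Phi_t(a))-c(t)=\omega_0(a)-\langle\omega_0\rangle_{X(0),\delta}+\int_0^t\Big(F(s,\Phi_s(a))-\langle F(s)\rangle_{X(s),\delta}\Big)ds .
\end{equation}
Let $d(t,a)=|\Phi_t(a)-X(t)|+\delta$ and $V(t)=C_1\int_0^th_\delta(s)\,ds$. By \eqref{sep},
\[
d(t,a)^{-1}\le e^{V(t)-V(s)}d(s,a)^{-1}\qquad(s\le t).
\]
Divide \eqref{lag} by $d(t,a)$ and take the $L^4(\R^2)$ norm in $a$. Since the flow preserves measure, Minkowski's inequality gives
\[
\left\|\frac{\omega(t)-c(t)}{|\cdot-X(t)|+\delta}\right\|_{L^4}\le e^{V(t)}N_\delta(\omega_0)+\int_0^te^{V(t)-V(s)}N_\delta(F(s))\,ds .
\]
Now use Lemma \ref{weight}(a), \eqref{wcz} and \eqref{NF}. For some $C\ge1$ we obtain
\[
N_\delta(\nabla\uu(t))\le Ce^{V(t)}+C\int_0^te^{V(t)-V(s)}\big(N_\delta(\nabla\uu(s))+h_\delta(s)+1\big)\,ds=:Y(t).
\]
For fixed $\delta$ the integrand is bounded, so $Y$ is absolutely continuous. Also $Y\ge1$ and $Y'\le C_1h_\delta Y+C(Y+h_\delta+1)$, which proves \eqref{Y}. Inequality \eqref{hY} is trivial for $\rho\le\delta$, and follows from Lemma \ref{weight}(b) for $\rho\ge\delta$.
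\end{proof}

Inserting \eqref{hY} into \eqref{Y} gives a Riccati inequality whose quadratic term carries the small factor $\rho^{1/2}$. This leads to the $\varepsilon$-regularity criterion.

\begin{lemma}\label{key}
There are $\varepsilon,\rho_0\in(0,\frac14)$ with the following property. Let $t_1\le T$ and $0<\rho\le\rho_0$, and let a trajectory $X$ satisfy \eqref{eps}. Then the tube
\[
\mathcal U=\{(t,y):0\le t\le t_1,\ |y-X(t)|<\rho^2\}
\]
is contained in $\Reg$, and
\begin{equation}\label{holder}
\norm{\nabla\uu(t)}{C^{1/2}(D_{\rho^2}(X(t)))}\le\rho^{-2},\qquad 0\le t\le t_1 .
\end{equation}
\end{lemma}

\begin{proof}
Choose $\varepsilon$ with $16K\varepsilon\le1$ and $2C_1\varepsilon\le1$. Then choose $\rho_0$ so small that
\[
Ke^{2KT}\le\rho_0^{-1/8},\qquad K\rho_0^{1/4}\le\tfrac12,\qquad e^{C_1T}\le\rho_0^{-1/2}.
\]

\emph{Step 1.} Let $Z$ be any trajectory such that
\begin{equation}\label{eps2}
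\int_0^{t_1}h_\rho(t,Z(t))\,dt\le2\varepsilon\log\frac1\rho .
\end{equation}
Let $0<\delta\le\rho$, and let $Y$ be given by Lemma \ref{ode} for $Z$. At $t=0$ we have $K\rho^{1/2}Y\le\frac12$. As long as $K\rho^{1/2}Y\le1$ and $t\le t_1$, inequality \eqref{hY} gives $h_\delta\le h_\rho+1$ along $Z$, and \eqref{Y} gives
\[
Y(t)\le Ke^{2KT}\rho^{-2K\varepsilon}\le\rho^{-1/4}.
\]
This improves the assumed bound to $K\rho^{1/2}Y\le\frac12$. By continuity these inequalities hold on all of $[0,t_1]$. They are uniform in $\delta$, so
\begin{equation}\label{concl}
N_\delta(\nabla\uu(t);Z(t))\le\rho^{-1/4},\qquad h(t,Z(t))\le h_\rho(t,Z(t))+1
\end{equation}
for all $t\le t_1$ and $0<\delta\le\rho$. In particular $(t,Z(t))\in\Reg$ for $t\le t_1$.

\emph{Step 2.} Step 1 applies to $X$ itself, and gives $\int_0^{t_1}h(t,X(t))\,dt\le\varepsilon\log\frac1\rho+T$. Let $(t,y)\in\mathcal U$, and let $Z$ be a trajectory on $[0,T]$ with $Z(t)=y$. Integrating \eqref{sep} and letting $\delta\to0$, we find
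\[
|Z(s)-X(s)|\le e^{C_1T}\rho^{-C_1\varepsilon}\rho^2\le\rho,\qquad 0\le s\le t_1 .
\]
Hence $D_r(Z(s))\subset D_{2r}(X(s))$ for $r\ge\rho$, and so $h_\rho(s,Z(s))\le\sqrt2\,h_\rho(s,X(s))$. Thus $Z$ satisfies \eqref{eps2}. By Step 1, $\mathcal U\subset\Reg$, and \eqref{concl} holds at every point of $\mathcal U$.

By Lemma \ref{weight}(b) and \eqref{trivial}, for all $(t,y)\in\mathcal U$ and $0<\delta\le\rho$ we have
\[
o_\delta(\nabla\uu(t);y)\le C\rho^{-1/4}\delta^{1/2},\qquad m_\delta(\nabla\uu(t);y)\le C\rho^{-1/2}.
\]
Campanato's characterization of H\"older continuity bounds the left side of \eqref{holder} by $C\rho^{-1/2}$. Decreasing $\rho_0$ finishes the proof.
\end{proof}

\begin{lemma}\label{open}
Every point $(t_0,x_0)\in\Reg$ lies on the axis of a tube $\mathcal U$ as in Lemma \ref{key}, with $t_1>t_0$. In particular $\Reg$ is open in $[0,\infty)\times\Omega$.
\end{lemma}

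\begin{proof}
Take $T>t_0$, and extend the trajectory $X$ in \eqref{reg} to $[0,T]$. Choose $\rho\le\rho_0$ so small that $\int_0^{t_0}h(t,X(t))\,dt\le\frac\varepsilon2\log\frac1\rho$. By \eqref{trivial}, condition \eqref{eps} holds for some $t_1>t_0$.
\end{proof}

\subsection{High order regularity}
For non-integer $\sigma>0$, write $f\in\CC^\sigma$ if each point of $\Reg$ has a neighbourhood $I\times D$ in $[0,\infty)\times\Omega$ such that $f\in L^\infty(I;C^\sigma(D))$.

\begin{lemma}\label{high}
The functions $\uu,\BB,p$ belong to $\CC^\sigma$ for every $\sigma$.
\end{lemma}

\begin{proof}
Lemmas \ref{key} and \ref{open} give $\omega\in\CC^{1/4}$. Assume that $\omega\in\CC^\sigma$ for some $\sigma\in\{\frac14,\frac34,\frac54,\dots\}$. We show that $\uu,\BB,p\in\CC^{\sigma+1}$ and $\omega\in\CC^{\sigma+1/2}$. The lemma then follows by induction.

\emph{Step 1: the coefficients.} We first note that
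\begin{equation}\label{locheat}
F\in\CC^\alpha\cap L^\infty_{\rm loc}([0,\infty);L^2)\quad\Longrightarrow\quad\G F\in\CC^\beta\ \text{ for all }\beta<\alpha+1 .
\end{equation}
To see this, split $F$ by a space-time cutoff equal to $1$ near the point considered. The far part has a contribution with bounded spatial derivatives of all orders near that point, by the smoothness and decay of the heat kernel away from the origin. For the near part use $\norm{\nabla e^{t\Delta}f}{C^\beta}\le Ct^{-(1+\beta-\alpha)/2}\norm f{C^\alpha}$, valid for $\beta\ge\alpha$.

Since $\Delta\uu=\nabla^\perp\omega$, interior elliptic estimates give $\uu\in\CC^{\sigma+1}$. Start from $\BB\in\CC^{3/4}$ and apply \eqref{locheat} repeatedly to \eqref{duh}. This gives $\BB\in\CC^\beta$ for all $\beta<\sigma+2$. Next,
\[
\Delta p=\partial_iB_k\,\partial_kB_i-\partial_iu_k\,\partial_ku_i\in\CC^\sigma,\qquad p\in L^\infty L^2 .
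\]
So $p\in\CC^{\sigma+2}$, and therefore $\partial_t\uu\in\CC^\sigma$. Start from $\partial_t\BB\in\CC^{3/4}$ and apply \eqref{locheat} repeatedly to \eqref{duht}. This gives $\partial_t\BB\in\CC^\beta$ for all $\beta<\sigma+1$. We conclude that $A,g\in\CC^{\sigma+1/2}$.

\emph{Step 2: the vorticity.} Fix a point of $\Reg$ and a tube as in Lemma \ref{open}, with axis $X$ and radius $4\eta=\rho^2$. We work on $[0,t_1]\times\R^2$, and $S$ denotes the operator on $\R^2$. Let $\zeta(t,y)=\zeta_0(y-X(t))$, where $\zeta_0\in C_c^\infty(D_{3\eta}(0))$ equals $1$ on $D_{2\eta}(0)$.

The field $\zeta\uu$ is bounded in $C^{\sigma+1}(\R^2)$. Its flow $\Psi_t$ equals the identity outside a fixed disc $D$ containing the sections of the tube, and $\Psi_t^{\pm1}-\mathrm{id}$ are bounded in $C^{\sigma+1}$. Also $\Psi_t(X(0))=X(t)$. Take a smooth $\chi_0$, equal to $1$ near $X(0)$, with support so small that $\chi(t)=\chi_0\circ\Psi_t^{-1}$ is supported in $D_\eta(X(t))$ for all $t\le t_1$. Then $\chi$ is bounded in $C^{\sigma+1}$ and $\partial_t\chi+\uu\cdot\nabla\chi=0$.

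By \eqref{vort}, the function $W=\chi\omega$ solves
\[
\partial_tW+\zeta\uu\cdot\nabla W=\zeta A:SW+F_1,
\]
where
\[
F_1=\chi g+\zeta A:\Big([\chi,S](\zeta\omega)+\chi\big(\nabla\uu-S(\zeta\omega)\big)\Big).
\]
The function $\nabla\uu-S(\zeta\omega)$ is harmonic in $D_{2\eta}(X(t))$ and bounded in $L^2$ there. Together with Lemma \ref{comm} and Step 1, this shows that $F_1$ is bounded in $C^{\sigma+1/2}$. Integration along $\Psi$ gives the linear Volterra equation
\[
W(t)\circ\Psi_t=\chi_0\omega_0+\int_0^t(\zeta A:SW+F_1)(s)\circ\Psi_s\,ds .
\]
Let $\beta\in\{\sigma,\sigma+\frac12\}$. The operator $\zeta A:S$ and composition with $\Psi_t^{\pm1}$ are uniformly bounded on the space of $C^\beta$ functions supported in $\overline D$. By Picard iteration, the equation has exactly one solution which is bounded in this space. The solutions for the two values of $\beta$ must agree, so $W\in L^\infty(0,t_1;C^{\sigma+1/2})$. Since $\chi=1$ near the chosen point, $\omega\in\CC^{\sigma+1/2}$.
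\end{proof}

\subsection{Completion of the proofs of Theorems \ref{thm1} and \ref{thm2}}

\begin{proof}[Proof of Theorem \ref{thm1}]
Existence was obtained after \eqref{h1}, and $\Sigma$ is closed by Lemma \ref{open}.

The functions $\uu,\BB,p$ are continuous in time with values in $L^2$. Interpolation with Lemma \ref{high} shows that all their spatial derivatives are continuous on $\Reg$. By \eqref{m}, the same holds for $\partial_t\uu$ and $\partial_t\BB$. This proves (ii).

Let $X$ be as in \eqref{reg}. Then $(s,X(s))\in\Reg$ for all $s\le t$. If $Z$ is a trajectory with $Z(t)=X(t)$, then \eqref{sep} with $\delta\to0$ gives $Z=X$ on $[0,t]$. This proves (iii).

For (iv), put $I(a)=\int_0^Th(s,\Phi_s(a))\,ds$. The function $h^4$ is the Hardy--Littlewood maximal function of $|\nabla\uu|^4$. Hence $\norm{h(s)}{L^q(\Omega)}\le C\norm{\nabla\uu(s)}{L^q(\Omega)}$, uniformly in $q\ge8$. Since $\Phi_s$ preserves measure, \eqref{lq} gives $\norm I{L^q(\Omega)}\le e^{C_2q}$ for $q\ge8$. For large $\lambda$, Chebyshev's inequality with $q=(\log\lambda)/(2C_2)$ yields
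\begin{equation}\label{tail}
|\{a\in\Omega:I(a)>\lambda\}|\le e^{C_2q^2}\lambda^{-q}=\exp\Big(-\frac{(\log\lambda)^2}{4C_2}\Big).
\end{equation}
Given a small $r$, take $\rho=\sqrt r$ and $\lambda=\varepsilon\log\frac1\rho$. For a.e.\ $a$ with $I(a)\le\lambda$, the trajectory $\Phi_t(a)$ satisfies \eqref{eps} with $t_1=T$. By Lemma \ref{key}, $\Phi_t(a)\in G_{t,r}$ for every $t\le T$. Since $\Phi_t$ preserves measure, $|\Omega\setminus G_{t,r}|\le|\{I>\lambda\}|$, and \eqref{tail} gives \eqref{size}.

Finally, $\Omega\setminus G_{t,r}$ contains the $r$-neighbourhood of $\Sigma_t$. This neighbourhood therefore has finite measure, so the closed set $\Sigma_t$ is bounded. Its measure tends to zero with $r$, so $|\Sigma_t|=0$. This proves (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Assume (a). By Theorem \ref{thm1}(iii), $X$ is the trajectory in \eqref{reg}, so $\int_0^{t_1}h(t,X(t))\,dt<\infty$. This implies (b) and (c). Lemma \ref{key} shows that (b) implies (a).

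Assume (c), and call its integrand $w(t)$. We centre all quantities at $X(t)$. For $\theta\le R\le1$ we have $o_R(\nabla\uu(t))\le C$. Iterating \eqref{excess} gives $o_r(\nabla\uu(t))\le C(1+w(t))$ for all $r\le1$. By \eqref{tele} and \eqref{trivial},
\[
h_\rho(t)\le C(1+w(t))\log(e/\rho),\qquad 0<\rho\le1 .
\]
Let $Y$ be as in Lemma \ref{ode}, and take $\rho=Y(t)^{-2}$ in \eqref{hY}. We obtain
\[
h_\delta\le C(1+w)\log(eY),\qquad \frac d{dt}\log(eY)\le C(1+w)\log(eY).
\]
Thus $Y$ is bounded on $[0,t_1]$ independently of $\delta$. Letting $\delta\to0$, we see that $h$ is bounded along $X$ by a multiple of the integrable function $1+w$. This is (a).
\end{proof}

\subsection{Large-time behaviour}\label{relax}

\begin{proof}[Proof of Theorem \ref{thm3}]
The uniform bound is \eqref{h1}. In this proof the constants are independent of time.

(i) Take any $t_k\to\infty$ and $x_k\in\R^2$. The translates $(\uu,\BB)(t_k+\cdot,x_k+\cdot)$ are bounded in $L^\infty(0,1;H^1)\cap W^{1,\infty}(0,1;H^{-1})$. A subsequence converges in $C([0,1];L^2_{\rm loc})$ to some $(\uu_*,\BB_*)\in L^\infty(0,1;L^2(\R^2))$. By \eqref{h1}, $\nabla\BB_*=0$, so $\BB_*=0$. The second equation of \eqref{m} then gives $\n\cdot\nabla\uu_*=0$, so $\uu_*=0$. Therefore $\sup_x\norm{(\uu,\BB)(t)}{L^2(D_1(x))}\to0$.

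Summing the Gagliardo--Nirenberg inequality over unit squares gives
\[
\norm f{L^4}^4\le C\sup_x\norm f{L^2(D_1(x))}^2\norm f{H^1}^2 .
\]
This proves (i) for $q=4$. The other exponents follow by interpolation with \eqref{h1}.

(ii) The means of $\uu$ and $\BB$ are conserved, so $\BB\in L^2(0,\infty;H^2)$ by \eqref{h1}. Write $\partial_\n=\n\cdot\nabla$. By \eqref{m} and Lemma \ref{apriori},
\begin{align*}
\frac d{dt}\langle\BB,\partial_\n\uu\rangle
={}&\norm{\partial_\n\uu}{L^2}^2+\langle\Delta\BB-\uu\cdot\nabla\BB+\BB\cdot\nabla\uu,\partial_\n\uu\rangle\\
&-\langle\partial_\n\BB,\HH\cdot\nabla\BB\rangle+\langle\partial_\n\BB,\uu\cdot\nabla\uu\rangle .
\end{align*}
Two integrations by parts turn the last term into $\langle\partial_kB_i,\partial_\n(u_iu_k)\rangle$. This is bounded by $C\norm{\nabla\BB}{L^4}\norm\uu{L^4}\norm{\partial_\n\uu}{L^2}$. By \eqref{h1}, the last three terms together are therefore at most
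\[
C\norm\BB{H^2}\norm{\partial_\n\uu}{L^2}+C\norm\BB{H^2}^2
\]
in absolute value. Since $\langle\BB,\partial_\n\uu\rangle$ is bounded, integration in time gives
\begin{equation}\label{diss}
\int_0^\infty\big(\norm{\partial_\n\uu}{L^2}^2+\norm\BB{L^2}^2\big)\,dt<\infty .
\end{equation}
By interpolation with \eqref{h1}, it suffices to prove the assertions for $\gamma=0$.

Suppose that $\n\cdot\mathbf k\ne0$ for all $\mathbf k\ne0$. By \eqref{diss} and compactness, there are $t_k\to\infty$ such that $(\uu,\BB)(t_k)\to(\uu_*,0)$ in $L^2$, with $\partial_\n\uu_*=0$. Since $\uu_*$ has mean zero, it vanishes. The energy $\mathcal E$ is nonincreasing, so $\mathcal E(t)\to0$.

Under \eqref{dio} we have
\[
\norm\uu{L^2}^{\kappa+1}\le\norm\uu{H^{-\kappa}}\norm\uu{H^1}^\kappa\le C\norm{\partial_\n\uu}{L^2}.
\]
Hence $t\,\mathcal E(t)^{\kappa+1}\le\int_0^t\mathcal E^{\kappa+1}\,ds\le C$ by \eqref{diss}. This is the stated rate.

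In the remaining case $\n$ is parallel to an integer vector, so the nonzero values of $|\n\cdot\mathbf k|$ are bounded below. Let $\Pi$ be the projection onto the Fourier modes with $\n\cdot\mathbf k=0$, and put $\bar\uu=\Pi\uu$ and $\tilde\uu=\uu-\bar\uu$. Then $\norm{\tilde\uu}{L^2}\le C\norm{\partial_\n\uu}{L^2}$. The field $\bar\uu$ is divergence free with mean zero, so it is parallel to $\n$, and $\bar\uu\cdot\nabla\bar\uu=0$. With $\mathbb P$ the Leray projection, it follows that
\[
\partial_t\bar\uu=\mathbb P\,\Pi\dv(\BB\otimes\BB-\tilde\uu\otimes\tilde\uu).
\]
By \eqref{diss}, the right side belongs to $L^1(0,\infty;H^{-3})$. So $\bar\uu(t)$ converges in $H^{-3}$, and by \eqref{h1} also in $L^2$. The limit has the form $U\n$ with $U\in H^1$ and $\partial_\n U=0$. Finally,
\[
\norm{\tilde\uu}{L^2}^2+\norm\BB{L^2}^2=\mathcal E-\norm{\bar\uu}{L^2}^2
\]
has a limit as $t\to\infty$ and is integrable in time, so it tends to zero.
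\end{proof}

\end{document}
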